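\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rx}[1]{\textnormal{Rx}$_{#1}$}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Broadcast Erasure Channels with Feedback\\ and Arbitrary Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broadcast packet erasure channels with ACK/NACK feedback are considered. For two receivers, the capacity region is found for every stationary ergodic erasure process, and a strong converse is proved. When the erasures come from a hidden Markov chain, the region is enclosed between two linear programs that use $L$ past feedback symbols. Their gap decays exponentially in $L$ for every chain, with no positivity assumption. Its worst case over chains with $N$ states has order $\min\{1,\sqrt{(\log N)/L}\}$. The $K$-receiver form of the capacity formula is shown to fail for three receivers with Markov erasures and for four receivers with memoryless erasures. In particular, the classical permutation outer bound is not the capacity region in general.
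\end{abstract}

\section{Introduction}

Packet losses on wireless links tend to come in bursts. Acknowledgments then tell a transmitter both which packets were overheard and which receivers are likely to hear the next one. The broadcast packet erasure channel (BPEC) with feedback and memory captures both effects.

The memoryless two-receiver case was solved in \cite{GT}. For $K$ receivers, Wang \cite{Wang} and Gatzianas, Georgiadis and Tassiulas \cite{GGT} derived an outer bound with one inequality for each permutation of the receivers. They proved it tight for $K=3$ and for several classes of channels with larger $K$. Numerical experiments in \cite{Wang} found it tight for almost all channels tested. To our knowledge, its tightness for $K\ge4$ has remained open.

The work closest to ours is by Heindlmaier and Saeedi Bidokhti \cite{HS,HSj}. They considered two receivers and erasures driven by a finite, irreducible and aperiodic hidden Markov chain, and expressed the capacity region as a limit of $n$-letter regions. They also gave approximations based on the last $L$ feedback symbols. The proof in \cite{HS} that these converge exponentially uses a forgetting theorem from \cite{LM}, and requires every erasure pattern to have positive probability in every state. This excludes, for instance, any model with a state of complete outage.

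Exponential forgetting is itself known only under extra conditions. Birch \cite{Birch} assumed positive transitions. Travers \cite{Travers} weakened this to path-mergeability and noted that no bound was known for all finite hidden Markov models. See also \cite{Gop} for two hidden states.

We obtain the following results.
\begin{itemize}
\item For two receivers and \emph{any} stationary ergodic erasure process, the capacity region is an explicit function of the law of the one-step erasure prediction, and the strong converse holds (Theorems~\ref{thm:outer} and~\ref{thm:cap}).
\item The predictor of \emph{every} stationary finite hidden Markov model forgets exponentially fast in the mean (Theorem~\ref{thm:forget}). The exponential approximation of \cite{HS} therefore needs no positivity. We also find the order of its worst-case error in $N$ and $L$ (Theorem~\ref{thm:approx}).
\item The formula is an outer bound for every $K$, but it is not tight for $K=3$ with memory or for $K=4$ without memory (Theorem~\ref{thm:more}). Both values of $K$ are the smallest possible.
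\end{itemize}

Sec.~\ref{sec:model} fixes the model. Sec.~\ref{sec:outer} treats the outer bound and its approximation, Sec.~\ref{sec:ach} the coding scheme, and Sec.~\ref{sec:more} more receivers. The longer proofs are in the appendices.

\section{Notation and System Model}\label{sec:model}

\subsection{Notation}
We write $[K]=\{1,\dots,K\}$, $Z_s^t=(Z_s,\dots,Z_t)$, $Z^t=Z_1^t$ and $W_A=(W_k)_{k\in A}$. Braces are dropped in subscripts, so $p_{12}$ means $p_{\{1,2\}}$. For rate regions $\mc A\subseteq\mc B$, the \emph{gap} is
\[
\Delta(\mc A,\mc B)=\inf\big\{\delta\ge0:\ ((R_k-\delta)^+)_{k\in[K]}\in\mc A\text{ for all }R\in\mc B\big\}.
\]

\subsection{System Model}
There are $K$ receivers. Receiver \Rx{k} wants a message $W_k$ of $\lceil nR_k\rceil$ packets from $\mathbb F_q$, where $q=2^\ell$ and $\ell\ge1$ is arbitrary. The messages are independent and uniform, and $W=W_{[K]}$.

The \emph{erasure pattern} $Z_t\subseteq[K]$ is the set of receivers that lose the packet of slot $t$. The process $(Z_t)_{t\in\mathbb Z}$ is stationary, ergodic and independent of $W$. In slot $t=1,\dots,n$ the transmitter sends $X_t=f_t(W,Z^{t-1})\in\mathbb F_q$. The output $Y_{k,t}$ is an erasure symbol if $k\in Z_t$ and equals $X_t$ otherwise.

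The feedback is public, so \Rx{k} decodes from $(Y_k^n,Z^n)$. Remark~\ref{rem:private} covers decoders that see only $Y_k^n$. An error occurs if some receiver decodes wrongly. The capacity region $\mc C$ is the closure of the set of rates $R$ attainable with vanishing error probability.

The erasures are \emph{hidden Markov with $N$ states} if there is a stationary Markov chain $(S_t)$ with $N$ states such that, given the chain, the $Z_t$ are independent with laws $P(\cdot|S_t)$.

Let $\chi_{A,t}$ be the indicator that some receiver in $A$ gets packet $t$, and let $\chi_A=\chi_{A,0}$. For a $\sigma$-field $\mc F$ put $p_A^{\mc F}=\E[\chi_A|\mc F]$. We will use
\[
\mc F_L=\sigma(Z_{-L}^{-1}),\qquad \mc F_\infty=\sigma(Z_{-\infty}^{-1}),\qquad \mc G_L=\sigma(S_{-L},Z_{-L}^{-1}),
\]
the last one only for hidden Markov erasures. We abbreviate $p_A=p_A^{\mc F_\infty}$.

\section{The Outer Bound}\label{sec:outer}

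Let $\mc R(\mc F)$ be the set of $R\ge0$ with the following property. For every ordering $(k_1,\dots,k_K)$ of the receivers, there are $\mc F$-measurable weights $a_i\ge0$ with $\sum_i a_i\le1$ and
\begin{equation}\label{eq:def}
R_{k_i}\le\E\big[a_i\,\chi_{k_1\dots k_i}\big]=\E\big[a_i\,p^{\mc F}_{k_1\dots k_i}\big],\qquad i\in[K].
\end{equation}
For $K=2$, this asks for $\mc F$-measurable $x,y\in[0,1]$ with
\begin{equation}\label{eq:xy}
R_1\le\E[x\chi_1],\quad R_2\le\E[(1-x)\chi_{12}],\quad R_2\le\E[y\chi_2],\quad R_1\le\E[(1-y)\chi_{12}].
\end{equation}

\begin{lemma}\label{lem:basic}
(a) $\mc R(\mc F)$ consists of the $R\ge0$ such that, for all orderings and all $\mu_1,\dots,\mu_K\ge0$,
\begin{equation}\label{eq:support}
\sum_i\mu_iR_{k_i}\le\E\max_i\mu_i\,p^{\mc F}_{k_1\dots k_i}.
\end{equation}
(b) If $\mc F\subseteq\mc G$, then $\mc R(\mc F)\subseteq\mc R(\mc G)$, and the gap is at most $\frac12\max_A\E|p_A^{\mc G}-p_A^{\mc F}|$.
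\end{lemma}
\begin{IEEEproof}
(a) Fix an ordering. The admissible weights form a convex, weakly compact subset of $L^2$. So \eqref{eq:def} defines a compact convex set, which is closed downward in the nonnegative orthant. Such a set is cut out by its supporting inequalities with $\mu\ge0$. The weighted sum is maximized by putting all weight on an index that attains the maximum in \eqref{eq:support}.

(b) The inclusion is immediate. Given a $\mc G$-measurable weight $a$, put $a'=\E[a|\mc F]$. Then
\[
\E[a'\chi_A]=\E[a\,p_A^{\mc F}]\ge\E[a\chi_A]-\E(p_A^{\mc G}-p_A^{\mc F})^+,
\]
and $p_A^{\mc G}-p_A^{\mc F}$ has mean zero.
\end{IEEEproof}

Write $\mc R_\infty=\mc R(\mc F_\infty)$.

\begin{thm}\label{thm:outer}
For every $K$ and every stationary ergodic erasure process, $\mc C\subseteq\mc R_\infty$. At any rate $R\notin\mc R_\infty$, the error probability of every sequence of codes tends to one.
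\end{thm}
Appendix~\ref{ap:outer} contains the proof.

\begin{remark}
For memoryless erasures the $p_A$ are constants. If they are positive, $\mc R_\infty$ is the permutation bound of \cite{Wang,GGT}:
\begin{equation}\label{eq:perm}
\sum_{i=1}^K\frac{R_{k_i}}{p_{k_1\dots k_i}}\le1\quad\text{for every ordering.}
\end{equation}
\end{remark}

\subsection{Approximation of the Outer Bound}
Let the erasures be hidden Markov, and put $\mc R_L=\mc R(\mc F_L)$ and $\mc R_L^+=\mc R(\mc G_L)$. Both are given by finite linear programs. For $K=2$, $\mc R_L$ is the $L$th order approximation of \cite{HS}. Revealing $S_{-L}$ to get a bound from the other side is Birch's device \cite{Birch}. The gap between the two regions is controlled by
\[
\delta_L=\E\sum_z\big|\Pr[Z_0=z|\mc G_L]-\Pr[Z_0=z|\mc F_L]\big|.
\]

\begin{thm}\label{thm:forget}
For every stationary hidden Markov model with $N$ states and a finite output alphabet, there are $c<\infty$ and $\rho<1$ such that
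\[
\delta_L\le\min\Big\{c\rho^L,\ \sqrt{\tfrac{2\ln N}{L+1}}\Big\}\qquad\text{for all }L\ge0.
\]
\end{thm}
The proof is in Appendix~\ref{ap:forget}. The exponential bound is the new part. The square-root bound follows from a known mutual information argument, cf.\ \cite{SKLV}.

\begin{remark}
The theorem settles the case left open in \cite{Travers}. The entropy rate lies between $H(Z_0|\mc G_L)$ and $H(Z_0|\mc F_L)$. By \eqref{eq:AF} below, these differ by $O(\delta_L\log(1/\delta_L))$. So the block estimates of the entropy rate converge exponentially for every finite hidden Markov model.
\end{remark}

\begin{remark}
The bound used in \cite{HS} holds for each feedback sequence. No such bound is true in general. Take a chain that emits independent blocks $\alpha$ or $\beta\beta$, each with probability $1/2$. After a run of $\beta$'s, the next symbol is $\beta$ with probability $1$ or $1/2$, according to the parity of the run, however long it is.
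\end{remark}

\begin{thm}\label{thm:approx}
(a) For all $K$ and all hidden Markov erasures with $N$ states, $\mc R_L\subseteq\mc R_\infty\subseteq\mc R_L^+$ and
\[
\Delta(\mc R_L,\mc R_L^+)\le\frac{\delta_L}4\le\min\Big\{\frac c4\rho^L,\ \sqrt{\tfrac{\ln N}{8(L+1)}}\Big\}.
\]
(b) For all $m\ge1$ and $L\ge0$, there is a two-receiver channel with an irreducible aperiodic chain of $N=2^m$ states such that
\[
\Delta(\mc R_L,\mc R_\infty)\ge\frac1{90}\sqrt{\frac{m}{L+m}}.
\]
\end{thm}
This is proved in Appendix~\ref{ap:approx}. A gap never exceeds one, so the worst case has order $\min\{1,\sqrt{(\log N)/L}\}$. In particular, $c$ and $\rho$ cannot be chosen as functions of $N$ alone.

\section{Achievability}\label{sec:ach}

\begin{thm}\label{thm:cap}
For two receivers and every stationary ergodic erasure process, $\mc C=\mc R_\infty$. That is, $\mc C$ consists of the $R\ge0$ such that, for all $\lambda\in[0,1]$,
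\begin{align*}
\lambda R_1+(1-\lambda)R_2&\le\E\max\{\lambda p_1,(1-\lambda)p_{12}\},\\
\lambda R_1+(1-\lambda)R_2&\le\E\max\{\lambda p_{12},(1-\lambda)p_2\}.
\end{align*}
\end{thm}

The scheme uses proactive mixing as in \cite{KW,HS}, and describes packets through knowledge subspaces as in \cite{WH}. We arrange the operations so that success depends only on four reception counts. The ergodic theorem is then all that is needed from the channel.

\subsection{Coding for One Batch}
A batch has $m_j$ packets for \Rx{j}, $j=1,2$. Let $\bar j$ be the other index. A linear combination of the packets is identified with its coefficient vector in $V_1\oplus V_2$, where $V_j=\mathbb F_q^{m_j}$. Let $\Omega_j$ be the span of the vectors that \Rx{j} has received, and put
\[
U_j=\Omega_j+V_j,\qquad d_j=\dim U_j-\dim\Omega_j,\qquad e_j=\operatorname{codim}(\Omega_j+U_{\bar j}).
\]
Note that $d_j=m_j-\dim(V_j\cap\Omega_j)$. Both $d_j$ and $e_j$ start at $m_j$ and never increase, and \Rx{j} can decode once $d_j=0$.

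The slots given to the batch carry labels in $\{0,1,2,3\}$. All slots with label $0$ come first, and all slots with label $3$ come last. Let $n_j'$ count the slots with label $0$ or $j$ in which some receiver gets the packet. Let $n_j''$ count the slots with label $j$ or $3$ in which \Rx{j} gets it.

\begin{lemma}\label{lem:batch}
Over any field there is a causal encoding rule under which both receivers decode whenever $n_j'\ge m_j$ and $n_j''\ge m_j$ for $j=1,2$.
\end{lemma}
\begin{IEEEproof}
Recall that a vector space is never the union of two proper subspaces. The zero vector is sent whenever the rules below prescribe nothing.

\emph{Label $0$.} Send a vector that lies outside $\Omega_j+U_{\bar j}=\Omega_1+\Omega_2+V_{\bar j}$ for each $j$ with $e_j>0$. If anyone receives it, each positive $e_j$ drops by one.

\emph{Label $j\in\{1,2\}$.} If $e_j>0$, send a vector of $V_j$ outside $\Omega_1+\Omega_2+V_{\bar j}$. One exists because this proper subspace contains $V_{\bar j}$. If $e_j=0<d_j$, send a vector of $V_j\setminus\Omega_j$. A positive $e_j$ drops if anyone receives the packet, and a positive $d_j$ drops if \Rx{j} does.

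\emph{Label $3$.} Since $n'_j\ge m_j$, we now have $e_1=e_2=0$. Thus $U_j\subseteq\Omega_j+U_{\bar j}$. Together with $\Omega_j\subseteq U_j$, this gives
\[
U_j=\Omega_j+(U_1\cap U_2).
\]
So $U_1\cap U_2\not\subseteq\Omega_j$ if $d_j>0$. Send a vector of $U_1\cap U_2$ that lies outside $\Omega_j$ for each such $j$. A positive $d_j$ drops if \Rx{j} receives it.

Each of the $n_j''\ge m_j$ receptions lowers $d_j$ as long as it is positive. Hence $d_j=0$ at the end.
\end{IEEEproof}

\subsection{Probabilistic Scheme}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:cap}]
Fix $L$ and $R\in\mc R(\mc F_L)$. Take $x,y$ as in \eqref{eq:xy}, and view them as functions of the last $L$ patterns. After $L$ idle slots, draw a label for each slot with probabilities
\[
\Pr[0]=1-\max(x,y),\quad \Pr[1]=(x-y)^+,\quad \Pr[2]=(y-x)^+,\quad \Pr[3]=\min(x,y).
\]
The label sets $\{0,1\}$, $\{0,2\}$, $\{1,3\}$, $\{2,3\}$ then have probabilities $1-y$, $1-x$, $x$, $y$.

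Send $B$ batches with $m_j=\lfloor n(R_j-\varepsilon)^+\rfloor$ in $B+2$ blocks of $n$ slots. Batch $b$ gets the slots with label $0$ in block $b$, those with label $1$ or $2$ in block $b+1$, and those with label $3$ in block $b+2$. Each batch thus sees its labels in the required order.

By the ergodic theorem and the law of large numbers, the four counts of a batch, divided by $n$, converge in probability to the four expectations in \eqref{eq:xy}. For fixed $B$, Lemma~\ref{lem:batch} shows that the error probability vanishes. Fixing a good outcome of the random numbers used to draw the labels gives a deterministic code. Its coefficient vectors are functions of the public feedback.

Letting $B\to\infty$ and $\varepsilon\to0$ gives $\mc R(\mc F_L)\subseteq\mc C$. Martingale convergence and Lemma~\ref{lem:basic}(b) give $\Delta(\mc R(\mc F_L),\mc R_\infty)\to0$. Since $\mc C$ is closed, $\mc R_\infty\subseteq\mc C$. Theorem~\ref{thm:outer} gives the reverse inclusion.
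\end{IEEEproof}

\begin{remark}\label{rem:private}
Suppose that \Rx{j} sees only $Y_j^n$, and let $\bar p_j=\E\chi_j>0$. After a code of length $n$, the $n$ feedback bits of the other receiver can be sent to \Rx{j} by plain retransmission in $(1+o(1))\,n/(\ell\bar p_j)$ slots. The capacity region then lies between $\mc C/(1+(\bar p_1^{-1}+\bar p_2^{-1})/\ell)$ and $\mc C$. The difference vanishes for long packets, which is the regime of \cite{HS}.
\end{remark}

\begin{cor}
Fix a two-receiver channel with any irreducible hidden Markov chain. Inner and outer bounds on $\mc C$ with gap at most $\varepsilon$ can be computed in a number of arithmetic operations polynomial in $1/\varepsilon$.
\end{cor}
\begin{IEEEproof}
Compute the finite sums $\delta_0,\delta_1,\dots$ until $\delta_L\le4\varepsilon$. By Theorem~\ref{thm:forget}, this stops at $L=O(\log(1/\varepsilon))$. The fields $\mc F_L$ and $\mc G_L$ have at most $N4^L$ atoms. For either field $\mc F$, the constraints on $x$ in \eqref{eq:xy} define a polygon, whose boundary is traced by sorting the atoms by $p_1^{\mc F}/p_{12}^{\mc F}$. The constraints on $y$ are treated likewise, and $\mc R(\mc F)$ is the intersection of the two polygons. Theorems~\ref{thm:approx} and~\ref{thm:cap} finish the proof.
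\end{IEEEproof}

\section{More Than Two Receivers}\label{sec:more}

Theorem~\ref{thm:cap} and the results of \cite{Wang,GGT} suggest that $\mc C=\mc R_\infty$ for every $K$. This is false.

\begin{thm}\label{thm:more}
(a) There is a three-receiver channel whose erasure patterns form an irreducible aperiodic Markov chain, and for which $\mc C\ne\mc R_\infty$.

(b) Let $K=4$, and let the erasure patterns be i.i.d.\ with the law
\[
\begin{array}{c|ccccc}
Z_t&\{1,3\}&\{2,3,4\}&\{1,4\}&\{3\}&\{4\}\\ \hline
\text{probability}&1/11&1/11&1/11&4/11&4/11
\end{array}
\]
Then every $R\in\mc C$ satisfies
\begin{equation}\label{eq:new}
\tfrac{178}{9}R_1+19R_2+\tfrac{139}{5}(R_3+R_4)\le18.
\end{equation}
The point $\frac{10}{211}(9,8,1,1)$ satisfies the permutation bound \eqref{eq:perm} and violates \eqref{eq:new}.
\end{thm}

Appendix~\ref{ap:more} proves both parts for arbitrary codes and all packet lengths. In (a), two orderings that begin with the same receiver would have to serve it in different slots. In (b), the obstruction is a submodularity inequality, modeled on the alignment chains of index coding \cite{MCJ}. Both examples extend to larger $K$ by adding receivers with rate zero and no erasures.

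\section{Conclusion}
The region $\mc R_\infty$ is the capacity region of all stationary ergodic $K$-receiver BPECs with feedback if and only if $K\le2$. Together with \cite{Wang,GGT}, we also find that it is the capacity region of all memoryless ones if and only if $K\le3$. For hidden Markov erasures it can always be approximated exponentially fast from both sides. We have not determined the true region in the cases where the formula fails. Our counterexamples have erasures that are correlated across receivers, so they do not settle the spatially independent case.

\appendices

\section{Proof of Theorem~\ref{thm:outer}}\label{ap:outer}
Logarithms are to the base $q$. We combine the converse of \cite{HS} with a change of measure in the style of \cite{TW}. We use the following continuity bound \cite{AF}. If two laws of $(O,T)$ are at $\ell_1$ distance $\theta<1$ and $O$ takes values in $\mc O$, then their values of $H(O|T)$ differ by at most
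\begin{equation}\label{eq:AF}
4\theta\log|\mc O|-2\theta\log\theta-2(1-\theta)\log(1-\theta).
\end{equation}

Suppose that, for infinitely many $n$, codes of rate $R$ decode correctly with probability at least $\eta>0$. We show that $R\in\mc R_\infty$. Since $\mc R_\infty$ is closed, this proves both claims.

Let $P$ be the law of $(W,Z^n)$, and let $\tilde P$ be this law conditioned on correct decoding. A tilde marks quantities computed under $\tilde P$. We have $\tilde P\le P/\eta$. With $Q_t=\tilde P_{WZ^{t-1}}P_{Z_t|Z^{t-1}}$, the chain rule gives
\begin{equation}\label{eq:KL}
D(\tilde P_W\|P_W)+\sum_{t=1}^nD(\tilde P_{WZ^t}\|Q_t)=D(\tilde P\|P)\le\log(1/\eta).
\end{equation}
By Pinsker's inequality, the distances $\theta_t=\|\tilde P_{WZ^t}-Q_t\|_1$ satisfy $\frac1n\sum_t\theta_t\to0$.

For $A\subseteq[K]$, let $O_{A,t}=(Z_t,(Y_{j,t})_{j\in A})$. Define two functions of $z=z^{t-1}$:
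\[
p_{A,t}(z)=\E[\chi_{A,t}|Z^{t-1}=z],\qquad h_{A,t}(z)=\tilde H(X_t|W_A,O_A^{t-1},Z^{t-1}=z).
\]
Then $h_{A,t}\in[0,1]$, and $h_{A,t}$ does not increase when $A$ grows.

Let $k\notin A$ and $B=A\cup\{k\}$. The first term of \eqref{eq:KL} is at least $\lceil nR_k\rceil-\tilde H(W_k|W_A)$. Under $\tilde P$, the message $W_k$ is a function of $O_B^n$. Hence
\[
nR_k-\log(1/\eta)\le\tilde H(W_k|W_A)=\sum_t\tilde I(W_k;O_{B,t}|W_A,O_B^{t-1}).
\]
The variable $O_{B,t}$ has a fixed finite alphabet. By \eqref{eq:AF}, computing the $t$th term under $Q_t$ instead changes the sum by $o(n)$. Under $Q_t$, the pattern $Z_t$ is independent of $W$ given $Z^{t-1}$, and $(W,Z^{t-1})$ has the same law as under $\tilde P$. The $t$th term therefore becomes
\[
\sum_z\tilde P(z)\,p_{B,t}(z)\,\tilde I(W_k;X_t|W_A,O_B^{t-1},Z^{t-1}=z).
\]
The last mutual information is at most $h_{A,t}(z)-h_{B,t}(z)$, so
\begin{equation}\label{eq:edge}
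R_k\le\frac1n\sum_t\tilde\E\big[p_{B,t}\,(h_{A,t}-h_{B,t})\big]+o(1).
\end{equation}

Apply \eqref{eq:edge} to the successive initial segments of an ordering. The differences of the $h$'s are nonnegative and sum to at most one. Thus, for $\mu\ge0$,
\[
\sum_i\mu_iR_{k_i}\le\tilde\E\Big[\frac1n\sum_t\phi_t\Big]+o(1),\qquad \phi_t=\max_i\mu_i\,p_{k_1\dots k_i,t}.
\]
By stationarity and martingale convergence, conditioning on $Z_{-\infty}^{t-1}$ in place of $Z^{t-1}$ changes $\phi_t$ by $o(1)$ in $L^1(P)$ as $t\to\infty$. The ergodic theorem then gives $\frac1n\sum_t\phi_t\to\E\max_i\mu_ip_{k_1\dots k_i}$ in $L^1(P)$. Since $\tilde P\le P/\eta$, the expectation under $\tilde P$ has the same limit. So \eqref{eq:support} holds for $\mc F_\infty$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:forget}}\label{ap:forget}
Logarithms are natural in this appendix and the next.

\subsection{The Square-Root Bound}
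Put $I_L=H(Z_0|\mc F_L)-H(Z_0|\mc G_L)=I(S_0;Z_L|Z_0^{L-1})$. The first entropy does not increase with $L$. The second does not decrease, because the Markov property gives $H(Z_0|\mc G_L)=H(Z_0|\mc G_L\vee\mc G_{L+1})$. Hence
\begin{equation}\label{eq:IL}
(L+1)I_L\le\sum_{l=0}^LI_l=I(S_0;Z_0^L)\le\ln N.
\end{equation}
The inequalities of Pinsker and Jensen give $\delta_L\le\sqrt{2I_L}$.

\subsection{The Exponential Bound}
We bound $\delta_L$ by a submultiplicative sequence that tends to zero. Second exterior powers were used in this way in \cite{BFPP}, for quantum trajectories under a purification hypothesis. Here no hypothesis is needed, because we restrict the matrices to the subspace that future outputs can detect.

Discard the states of stationary probability $\pi_s=0$. Below, $c$ denotes constants that depend only on the model. Define the matrices
\[
M_z(s,s')=\Pr[Z_0=z,S_1=s'|S_0=s],
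\]
and put $M_w=M_{z_0}\cdots M_{z_{L-1}}$ for a word $w=z_0\cdots z_{L-1}$. The probability of $w$ from state $s$ is $P_s(w)=(M_w\mathbf 1)(s)$. Its stationary probability is $P(w)=\pi M_w\mathbf 1$.

Let $V\subseteq\mathbb R^N$ be the span of the vectors $M_v\mathbf 1$ over all finite words $v$, including the empty word. Every $M_w$ maps $V$ into itself. Let $\sigma_1(w)\ge\sigma_2(w)$ be the two largest singular values of $M_w|_V$ for the Euclidean norm, with $\sigma_2=0$ if $\dim V=1$. The matrix $M_w$ is nonnegative with row sums $P_s(w)\le P(w)/\pi_s$, so
\begin{equation}\label{eq:s1}
\sigma_1(w)\le cP(w).
\end{equation}
In particular, words with $P(w)=0$ can be left out of all sums. Define
\[
F(L)=\sum_{|w|=L}\sqrt{\sigma_1(w)\sigma_2(w)}.
\]
The product $\sigma_1\sigma_2$ is the operator norm of the second exterior power. Therefore
\begin{equation}\label{eq:sub}
F(L+L')\le F(L)F(L').
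\end{equation}

\emph{Step 1: $\delta_L\le cF(L)$.} By definition,
\[
\delta_L=\sum_{|w|=L}\sum_{s,z}\pi_s\frac{|P_s(wz)P(w)-P_s(w)P(wz)|}{P(w)}.
\]
The numerator is the absolute value of a $2\times2$ determinant. It is obtained by applying $M_w$ to the vectors $M_z\mathbf 1,\mathbf 1\in V$, and then applying the $s$th coordinate functional and $\pi$. It is thus at most $c\,\sigma_1(w)\sigma_2(w)$. By \eqref{eq:s1}, $\sigma_1\sigma_2/P(w)\le c\sqrt{\sigma_1\sigma_2}$, which proves the claim.

\emph{Step 2: $F(L)\to0$.} Choose words $v_1,\dots,v_d$, of length at most $m$, such that the vectors $u_i=M_{v_i}\mathbf 1$ form a basis of $V$. Write $P(v_i|w)=P(wv_i)/P(w)$, and define an operator $T_w$ on $V$ by
\[
T_wu_i=P(v_i|w)\,M_w\mathbf 1.
\]
It has rank at most one, so
\[
\sigma_2(w)\le\big\|M_w|_V-T_w\big\|\le c\sum_{i,s}\pi_s\big|P_s(wv_i)-P_s(w)P(v_i|w)\big|.
\]
Let $E_i$ be the event that $Z_LZ_{L+1}\cdots$ begins with $v_i$. Summing over $w$ and using Pinsker's inequality,
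\begin{align*}
\sum_{|w|=L}\sigma_2(w)&\le c\sum_i\E\big|\Pr[E_i|S_0,Z_0^{L-1}]-\Pr[E_i|Z_0^{L-1}]\big|\\
&\le c\sqrt{I(S_0;Z_L^{L+m-1}|Z_0^{L-1})}\le c\sqrt{mI_L}.
\end{align*}
This tends to zero by \eqref{eq:IL}. By Cauchy--Schwarz and \eqref{eq:s1},
\[
F(L)^2\le\sum_{|w|=L}\sigma_1(w)\sum_{|w|=L}\sigma_2(w)\le c\sum_{|w|=L}\sigma_2(w)\to0.
\]

\emph{Step 3.} Choose $L_0\ge1$ with $F(L_0)\le1/2$. By \eqref{eq:sub}, $F(L)\le c\,2^{-L/L_0}$. Step 1 now gives the theorem. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:approx}}\label{ap:approx}

\subsection{Part (a)}
By the Markov property, $\mc G_L$ and $\mc G_L\vee\mc F_\infty$ give the same prediction of $Z_0$. By Lemma~\ref{lem:basic}(a), they give the same region. Lemma~\ref{lem:basic}(b) then yields both inclusions. It also yields the bound on the gap, since $\E|p_A^{\mc G_L}-p_A^{\mc F_L}|\le\delta_L/2$.

\subsection{Part (b)}
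Let $J=\lfloor L/m\rfloor$ and $\theta=1/(5\sqrt{J+1})$. Let $(b_t)$ be the stationary $\pm1$ sequence in which $b_t$ is obtained from $b_{t-m}$ by an independent sign flip of probability $\xi\in(0,1)$. It consists of $m$ interleaved independent chains. The state $S_t=(b_t,\dots,b_{t-m+1})$ forms an irreducible aperiodic chain with $2^m$ states. In each slot exactly one receiver gets the packet, and this is \Rx{1} with probability $(1+\theta b_t)/2$.

Let $\hat b_L=\E[b_0|\mc F_L]$. Only the $J$ outputs at times $-m,\dots,-Jm$ matter for $\hat b_L$. They are independent given $(b_t)$, and $I(b_t;Z_t)\le\theta^2$. So $I(b_0;Z_{-L}^{-1})\le J\theta^2$, and Pinsker's inequality gives $\E|\hat b_L|\le\theta\sqrt{2J}<1/3$. By \eqref{eq:support} and $\E\hat b_L=0$, every $R\in\mc R_L$ satisfies
\begin{equation}\label{eq:window}
2R_1+R_2\le\E\max\{1+\theta\hat b_L,1\}=1+\tfrac\theta2\E|\hat b_L|\le1+\tfrac\theta6.
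\end{equation}

Now let $\mc G=\mc F_\infty\vee\sigma(b_0)$ and $r=1/(3-\theta)$. Take $(x,y)=(1,1-2r)$ if $b_0=1$, and $(x,y)=(1-2r,1)$ otherwise. All four expectations in \eqref{eq:xy} equal $r$, so $(r,r)\in\mc R(\mc G)$.

A majority vote over the outputs at times $-m,\dots,-J'm$ recovers $b_0$ with error probability at most $J'\xi+e^{-J'\theta^2/2}$, for any $J'$. Hence $\E[b_0|\mc F_\infty]-b_0\to0$ in mean square as $\xi\to0$. By Lemma~\ref{lem:basic}(b), $\Delta(\mc R_\infty,\mc R(\mc G))\to0$.

Put $r'=\frac13+\frac\theta9$. Since $r'<r$, the point $(r',r')$ lies in $\mc R_\infty$ for small $\xi$. Comparison with \eqref{eq:window} gives
\[
\Delta(\mc R_L,\mc R_\infty)\ge\frac\theta{18}=\frac1{90\sqrt{J+1}}\ge\frac1{90}\sqrt{\frac m{L+m}}.
\]
\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:more}}\label{ap:more}
Logarithms are again to the base $q$.

\subsection{Three Receivers with Memory}
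The channel has two modes. The set of receivers that \emph{get} the packet has the following law.
\[
\begin{array}{c|cccc}
&\{1,2\}&\{1,3\}&\{2\}&\{3\}\\ \hline
\text{mode I}&0&1/4&1/4&1/2\\
\text{mode II}&1/4&0&1/2&1/4
\end{array}
\]
Exactly one of \Rx{2} and \Rx{3} gets each packet. The next slot is in mode I if this was \Rx{2}, and in mode II otherwise. The patterns form an irreducible aperiodic Markov chain, and each mode has stationary probability $1/2$. The predictions are
\[
\begin{array}{c|cccccc}
&p_1&p_2&p_3&p_{12}&p_{13}&p_{23}=p_{123}\\ \hline
\text{mode I}&1/4&1/4&3/4&1/2&3/4&1\\
\text{mode II}&1/4&3/4&1/4&3/4&1/2&1
\end{array}
\]

The point $R^\star=(\frac1{32},\frac38,\frac38)$ lies in $\mc R_\infty$. Indeed, consider an ordering in which $2$ precedes $3$. Give \Rx{2} weight $1$ in mode II. Give \Rx{1} and \Rx{3} weights $1/4$ and $3/4$ in mode I. Then \eqref{eq:def} holds. The other orderings are symmetric.

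Now let $R$ be achievable, and use the notation of Appendix~\ref{ap:outer}. Put
\[
\tau_{\rm I}=\frac1n\sum_t\tilde\E\big[(1-h_{1,t})\,\mathbf 1\{\text{slot $t$ is in mode I}\}\big],
\]
and define $\tau_{\rm II}$ likewise. We leave out the first slot, which contributes $O(1/n)$. Since $\tilde P\le P/\eta$, the expected frequency of each mode tends to $1/2$ under $\tilde P$ as well. Apply \eqref{eq:edge} along the orderings $(1,2,3)$ and $(1,3,2)$. Up to $o(1)$ terms,
\begin{align*}
R_1&\le\tfrac14(\tau_{\rm I}+\tau_{\rm II}),\\
2R_2+R_3&\le\frac1n\sum_t\tilde\E[\max\{2p_{12,t},1\}h_{1,t}]=(\tfrac12-\tau_{\rm I})+\tfrac32(\tfrac12-\tau_{\rm II}),\\
R_2+2R_3&\le\frac1n\sum_t\tilde\E[\max\{2p_{13,t},1\}h_{1,t}]=\tfrac32(\tfrac12-\tau_{\rm I})+(\tfrac12-\tau_{\rm II}).
\end{align*}
Ten times the first line plus the other two gives $10R_1+3R_2+3R_3\le5/2$. At $R^\star$ the left side is $41/16$, so $R^\star\notin\mc C$.

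\subsection{Four Receivers without Memory}
We first check \eqref{eq:perm}. The quantity $1/p_A-1$ equals
\begin{itemize}
\item $2/9$ for $A=\{1\}$, and $6/5$ for $A=\{3\}$ and $A=\{4\}$;
\item $1/10$ for $A=\{2\},\{1,3\},\{1,4\},\{2,3\},\{2,4\},\{3,4\},\{2,3,4\}$;
\item $0$ for all other nonempty $A$.
\end{itemize}
For the vector $(9,8,1,1)$, the sum in \eqref{eq:perm} is $19$ plus an excess. The excess is at most $2+\frac1{10}$ if the ordering starts with $1$. It is at most $\frac{8+1+1}{10}$ if the ordering starts with $2$, and at most $\frac65+\frac{\max\{9,\,8+1\}}{10}$ if it starts with $3$ or $4$. The sum is thus at most $211/10$, as required.

For the converse, fix codes of rate $R$ with vanishing error probability. For a set $\mc E$ of patterns, let $\kappa(\mc E)=\Pr[Z_0\notin\mc E]$. Only sets with $\kappa(\mc E)>0$ are used. Let $D_{\mc E}^n$ be the sequence $X^n$ with all slots erased in which $Z_t\in\mc E$. For $B\subseteq[4]$, define
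\[
g_B(\mc E)=\frac{H(D_{\mc E}^n|W_B,Z^n)}{n\,\kappa(\mc E)}=\frac1n\sum_tH(X_t|W_B,D_{\mc E}^{t-1},Z^{t-1}).
\]
The second equality follows from the chain rule, because $Z_t^n$ is independent of $(W,Z^{t-1})$. It shows that $g_B\le1$ and that $g_B(\mc E)$ does not decrease when $\mc E$ grows. Write $g=g_\emptyset$ and $R_B=\sum_{k\in B}R_k$. We omit $o(1)$ terms from now on.

Suppose that every pattern in $\mc E$ contains $B$. Then $(D_{\mc E}^n,Z^n)$ determines $Y_k^n$ for all $k\in B$. Fano's inequality gives $\frac1nI(W_B;D_{\mc E}^n|Z^n)=R_B$, that is,
\[
g(\mc E)=g_B(\mc E)+R_B/\kappa(\mc E).
\]
In particular, $g(\emptyset)\ge R_{[4]}$. The identity also holds for every $\mc E'\subseteq\mc E$. By the monotonicity of $g_B$,
\begin{equation}\label{eq:step}
g(\mc E)\ge g(\mc E')+R_B\Big(\frac1{\kappa(\mc E)}-\frac1{\kappa(\mc E')}\Big).
\end{equation}

Name the patterns $\alpha=\{1,3\}$, $\beta=\{2,3,4\}$, $\gamma=\{1,4\}$, $u=\{3\}$ and $v=\{4\}$. We write sets of patterns by juxtaposition. Applying \eqref{eq:step} with $B=\{2,3,4\}$, $\{1\}$, $\{3\}$ and $\{4\}$, in this order, gives
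\begin{align*}
g(\beta)&\ge R_{[4]}+\tfrac1{10}(R_2+R_3+R_4),\\
g(\alpha\beta\gamma)\ge g(\alpha\gamma)&\ge R_{[4]}+\tfrac29R_1,\\
1\ge g(\alpha\beta u)&\ge g(\alpha\beta)+\tfrac{44}{45}R_3,\\
1\ge g(\beta\gamma v)&\ge g(\beta\gamma)+\tfrac{44}{45}R_4.
\end{align*}

Given $Z^n$, the sequences $D_{\alpha\beta}^n$ and $D_{\beta\gamma}^n$ together determine $D_\beta^n$, and each of them determines $D_{\alpha\beta\gamma}^n$. Submodularity of entropy gives
\[
9g(\alpha\beta)+9g(\beta\gamma)\ge10g(\beta)+8g(\alpha\beta\gamma).
\]
Inserting the four bounds above and letting $n\to\infty$, we get
\[
18-\tfrac{44}5(R_3+R_4)\ge18R_{[4]}+(R_2+R_3+R_4)+\tfrac{16}9R_1,
\]
which is \eqref{eq:new}. At $\frac{10}{211}(9,8,1,1)$, the left side of \eqref{eq:new} equals $3856/211>18$. \hfill$\blacksquare$

\end{document}
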